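# Which involutions of the torus are topologically rigid?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connolly, Davis and Khan classified the involutions of $T^n$ that act as $-I$ on $H_1$. We remove the hypothesis on $H_1$. For every $n\ge5$ and every integer matrix $A$ of order two, we decide whether all locally linear involutions that have a fixed point and induce $A$ are conjugate to the linear one. When they are not, there are infinitely many conjugacy classes. When the fixed set consists of $d$-tori and $n\ge 2d+2$, we give a full classification by UNil groups. For $n=2d+2$ and $n=2d+3$, some UNil classes cancel against the fixed set, and this produces sporadic rigid cases in dimensions $5$ to $8$.

## 1. Introduction

Let $A\in GL_n(\mathbb Z)$ have order two. Let $d$ and $k=n-d$ be the multiplicities of its eigenvalues $+1$ and $-1$. Let $\mathcal T(A)$ be the set of topological conjugacy classes of locally linear involutions of $T^n$ that have a fixed point and act on $H_1(T^n)$ by a conjugate of $A$. The fixed set of such an involution is a closed $d$-manifold. Let $\mathcal T_0(A)\subset\mathcal T(A)$ consist of the classes whose fixed components are tori. For $d\le2$ the two sets coincide (Lemma 2.1).

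### Previous results

Connolly, Davis and Khan [CDK1] settled the case $d=0$, where they show that local linearity is automatic. The set $\mathcal T(-I)$ has one element if $n\le3$ or $n\equiv0,1\pmod4$, and is infinite otherwise. Their classification was extended to other groups in [CDK2] and by Davis and Lück [DL], always with discrete singular set.

For fixed sets of positive dimension, the following is known.

* Connolly and Koźniewski [CK1] proved rigidity theorems for holonomy of odd order.
* Weinberger [We1, We2] described isovariant structure sets by stratified surgery. He gave counterexamples to equivariant rigidity from UNil and from embedding theory.
* The Browder–Straus theorem [Sch], and its extension by Kirstein and Kremer [KK], compare equivariant and isovariant homotopy equivalences under gap hypotheses. The uniqueness statement in [KK] requires $n\ge2d+4$.
* Kremer [Kr] recently proved an existence theorem for actions of odd prime order on aspherical manifolds with hyperbolic fundamental group.

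These results do not determine $\mathcal T(A)$ in general.

### New results

**Theorem A.** *Let $n\ge5$.*

1. *$\mathcal T(A)$ has exactly one element in the following cases, and is infinite in all others:*
   * *$d=0$ and $n\equiv0,1\pmod4$;*
   * *$d=1$ and $n\equiv2\pmod4$;*
   * *$(n,d)=(5,1),\ (6,2)$ or $(7,2)$.*
2. *$\mathcal T_0(A)$ has exactly one element in these cases, and also when $(n,d)=(8,3)$ or $d=n-1$. It is infinite in all others.*

To state the classification, let $V=\mathbb R^n=V^+\oplus V^-$ be the eigenspace decomposition. Put
$$\Lambda=\mathbb Z^n,\qquad \Lambda^\pm=\Lambda\cap V^\pm,\qquad \Gamma=\Lambda\rtimes_AC_2,\qquad \Gamma^-=\Lambda^-\rtimes C_2 .$$
A *model* is a contractible $n$-manifold with a proper, cocompact, locally linear $\Gamma$-action in which every involution has contractible fixed set. Let $\mathcal S(\Gamma)$ be the set of $\Gamma$-homeomorphism classes of models.

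Let $\mathcal L$ be the set of affine lines in $V^-$ containing at least two points of $\Sigma=\frac12\Lambda^-$. The stabilizer $D_\ell$ of $\ell\in\mathcal L$ in $\Gamma^-$ is infinite dihedral. Its stabilizer $\Gamma_\ell$ in $\Gamma$ satisfies $\Gamma_\ell/D_\ell\cong\mathbb Z^d$.

Cappell's groups $\mathrm{UNil}_q=\mathrm{UNil}_q(\mathbb Z;\mathbb Z,\mathbb Z)$ are $4$-periodic. They vanish for $q\equiv0,1$, and are infinite of exponent $2$ and $4$ for $q\equiv2$ and $3$ respectively [CK2, CD, CR, BR].

**Theorem B.** *Let $n\ge\max(6,2d+2)$. Wall realization induces a bijection*
$$\bigoplus_{\ell\in\mathcal L/\Gamma}G_\ell\longrightarrow\mathcal S(\Gamma),$$
*where $G_\ell$ is a quotient of $L_{n+1}(\Gamma_\ell)$ that has a filtration with successive quotients*
$$H_{d-j}(\Gamma_\ell/D_\ell;\ \mathrm{UNil}_{j+1-k}),\qquad 0\le j\le\min(d,k-4).$$
*If $A$ is diagonal, then $G_\ell\cong\bigoplus_{j=0}^{k-4}(\mathrm{UNil}_{j+1-k})^{\binom dj}$. Every model is equivariantly smoothable.*

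The case $d=0$ is [CDK1, Theorem 1.2]. The main new phenomenon is the cut-off $j\le k-4$. The surgery structure set of the exterior of the fixed set involves all $j\le d$, as one expects from [CDK1] and [We1]. We show that the terms with $j\ge k-3$ are exactly those that do not change the action. For $(n,d)=(6,2),(7,2),(8,3)$, that structure set is infinite, yet there is only one model.

Section 3 builds on the algebra of [CDK1]. The cancellation in Section 6 uses the idea that the fixed set enlarges the form parameter, which comes from Morimoto's equivariant surgery [Mo]; compare Kreck [K]. Distinguishing actions by linking of fixed sets, as in Section 8, follows Weinberger's use of embedding theory. We do not treat $n\le4$.

## 2. Models and exteriors

Fix an $A$-invariant inner product, and put $m=k-1$ and $\epsilon=(-1)^k$. The group $\Gamma$ acts diagonally on $V^+\times V^-$.

* On $V^+$ it acts by translations, with kernel $\Gamma^-$. The quotient $B$ is a $d$-torus.
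* On $V^-$ it acts by maps $z\mapsto\pm z+c$, with kernel the centre $\Lambda^+$.

The involutions of $\Gamma$ are the elements $s_x$, $x\in\Sigma$, where $s_x$ fixes $V^+\times\{x\}$. The stabilizer of $x$ is the centralizer $\Gamma_x=\Lambda^+\times\langle s_x\rangle$. The orientation character $w$ has $w(s_x)=\epsilon$. All $L$-groups use the involution $\bar\gamma=w(\gamma)\gamma^{-1}$. For a $\Gamma$-space $M$, write $M_x=M^{s_x}$. We use freely that homotopy tori are homeomorphic to tori.

**Lemma 2.1.** *$\mathcal T_0(A)=\mathcal S(\Gamma)/\mathrm{Aut}(\Gamma)$. If $d\le2$, then $\mathcal T_0(A)=\mathcal T(A)$.*

*Proof.* The lifts of an involution in $\mathcal T(A)$ generate an action of $\Gamma$ on the universal cover $M$. By Smith theory, each $M_x$ is a mod 2 acyclic manifold. The fixed components downstairs are the closed manifolds $M_x/\Lambda^+$. They have the mod 2 homology of $T^d$, hence dimension $d$.

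Such a component is a torus exactly when $M_x$ is contractible, since a surjection $\mathbb Z^d\to\Lambda^+$ is bijective. For $d\le2$, a mod 2 acyclic manifold is contractible. Conversely, a model gives an involution of the torus $M/\Lambda$. Since $\Lambda$ is characteristic in $\Gamma$, the claim follows. ∎

The virtually cyclic subgroups of $\Gamma\times\mathbb Z^i$ are isomorphic to $1$, $C_2$, $\mathbb Z$, $\mathbb Z\times C_2$ or $D_\infty$. Their groups $\mathrm{Wh}$, $\tilde K_0$ and $K_{<0}$ vanish [CDK1, Proposition 1.4]. The Farrell–Jones conjecture, proved for these groups in [BL], therefore gives
$$\mathrm{Wh}(G\times\mathbb Z^i)=0\quad\text{for all }G\le\Gamma,\ i\ge0. \tag{2.1}$$
So decorations are irrelevant, and the $h$-cobordisms below are products.

**From here to the end of Section 7, assume $n\ge\max(6,2d+2)$. Thus $m\ge3$ and $n\le2m$.**

Quinn's End Theorem [Q1, Theorem 1.4] gives a mapping cylinder completion of a tame end of dimension at least $6$ whose local fundamental group $\pi$ is locally constant and has $\mathrm{Wh}(\pi\times\mathbb Z^i)=0$ for all $i$. For a model $M$ it applies with $\pi=C_2$ and gives
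$$M/\Gamma=Y\cup\mathrm{Cyl}(q).$$
Here $Y$ is a compact manifold, the *exterior*, and $q$ maps $\partial Y$ to the singular set. The map $q$ is an approximate fibration because $M/\Gamma$ is homotopically stratified [Q2, H].

Upstairs, $M=\tilde Y\cup\bigcup_x\nu_x$, where $\nu_x$ is the mapping cylinder of $\partial_x\tilde Y\to M_x$. Since $M_x$ is contractible and locally flat, $\partial_x\tilde Y\simeq S^m$. General position and Mayer–Vietoris give
$$\pi_1\tilde Y=1,\qquad \tilde H_*(\tilde Y)=\bigoplus_x\tilde H_*(\partial_x\tilde Y). \tag{2.2}$$
Two choices of $Y$ differ by an $h$-cobordism on the boundary, so $\tilde Y$ is unique up to $\Gamma$-homeomorphism.

For the linear model, take disjoint balls $B_x\subset V^-$ of equal radius about the points of $\Sigma$, and put
$$S_x=\partial B_x,\qquad E=V^-\setminus\bigcup_x\mathring B_x,\qquad X=(V^+\times E)/\Gamma .$$
The exterior $X$ fibres over $B$, and its boundary components are copies of $T^d\times\mathbb{RP}^m$.

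For $\theta\in L_{n+1}(\Gamma)$, Wall realization [W, Theorems 5.8 and 6.5] gives a homotopy equivalence $f_\theta:Y_\theta\to X$ of smooth manifolds that is the identity on the boundary. Gluing the tubes $V^+\times B_x$ to $\tilde Y_\theta$ gives a smooth model $M_\theta$.

### Meridians

Let $\alpha_x\in\pi_m(\tilde Y)$ be the image of a generator of $\pi_m(\partial_x\tilde Y)$. The map
$$S^m\to\mathbb R^m\times\mathbb{RP}^m,\qquad z=(z_0,\dots,z_m)\mapsto((z_1,\dots,z_m),[z])$$
is an immersion with trivial normal bundle. It has exactly one double point, which is transverse and whose double point loop is essential.

If $n=2m$, a linear chart at a point of $M_x$ gives an open subset $\mathbb R^m\times\mathbb{RP}^m$ of $\operatorname{int}Y$. So $\alpha_x$ has a framed immersed representative whose Wall invariants are
$$\mu(\alpha_x)=s_x,\qquad \lambda(\alpha_x,-)=0. \tag{2.3}$$
The second equation holds because $\alpha_x$ comes from the boundary. If $n=2m-1$, the same holds in $Y\times I$. Here $\mu$ takes values in $\mathbb Z\Gamma/\{c-(-1)^m\bar c\}$, where $2s_x=0$.

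## 3. The structure group of the exterior

Let $\mathbb S_*$ denote Ranicki's periodic structure groups, defined by the cofibre of $L$-theory assembly with decoration $-\infty$. Put $U_q=\mathbb S_q(X,\partial X)$. Surgery theory gives an injection
$$s:\mathcal S^{\mathrm{TOP}}(X,\partial X)\to U_{n+1}$$
that is equivariant for Wall's action of $L_{n+1}(\Gamma)$ and natural for codimension zero inclusions ([R2, §18], [CDK1, Remark 4.7]). Write $H^G_*(Z\to Z')$ for relative equivariant homology with coefficients in $L^{-\infty}$-theory.

### Dihedral groups

Fix $\ell\in\mathcal L$ and number the points of $\ell\cap\Sigma$ consecutively by $\mathbb Z$. This defines an integer *distance* between any two points of $\Sigma$. Call a pair *odd* if its distance is odd. The group $D=D_\ell$ is transitive on the unordered pairs in $\ell$ of a given odd distance.

Put $N_q=H^D_q(\ell\to\mathrm{pt})$. Cappell's map induces an isomorphism
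$$\mathrm{UNil}_q(\mathbb Z;\mathbb Z^\epsilon,\mathbb Z^\epsilon)\to L_q(D)\to N_q$$
([C], [CDK1, Theorem 6.6]).

For $x\ne y$, let $Q_{xy}$ be the $(-1)^m$-quadratic form with basis $e,f$ and
$$\lambda(e,f)=1,\quad\lambda(e,e)=\lambda(f,f)=0,\quad\mu(e)=s_x,\quad\mu(f)=s_y.$$

Put $a=s_0$, $b=s_1$ and $t=ab$, and give $\mathbb Z[t]$ the trivial involution. For a bilinear form $\psi$ on a $\mathbb Z[t]$-module, define a sesquilinear form on the induced $\mathbb ZD$-module by
$$\Theta\psi(\xi\otimes u,\eta\otimes v)=\xi\,\psi(u,v)\,a\,\bar\eta$$
(compare [BDK]). Since $a\bar c=ca$ for $c\in\mathbb Z[t]$, this is well defined and $(\Theta\psi)^*=\epsilon\,\Theta(\psi^T)$. We obtain maps $\Theta:L_q(\mathbb Z[t])\to L_{q+2k}(D)$. Let $NL_q$ be the kernel of the map $L_q(\mathbb Z[t])\to L_q(\mathbb Z)$ given by $t\mapsto0$.

**Lemma 3.1.** *$\Theta$ induces an isomorphism $NL_q\to N_{q+2k}$, and $N_{q+2k}\cong\mathrm{UNil}_q$. The forms $Q_{0j}$, for odd $j>0$, give an $\mathbb F_2$-basis of $N_{2m}$.*

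*Proof.* Connolly and Ranicki [CR] construct an isomorphism $\mathrm{UNil}_q(R;R,R)\cong NL_q(R)$ for every ring with involution $R$. In even degrees, a UNil class is given by forms $\psi_1,\psi_2$ on dual modules. Its images under their map and under Cappell's map are, respectively,
$$\begin{pmatrix}\psi_1&1\\0&t\psi_2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\psi_1a&1\\0&\psi_2b\end{pmatrix}.$$
For $\epsilon=-1$ we use here the tautological isomorphism $\mathrm{UNil}_q(R;R,R)\cong\mathrm{UNil}_{q+2}(R;R^-,R^-)$.

Apply $\Theta$ to the first matrix, and multiply the basis of the second summand by $\epsilon a$. The result is Cappell's matrix for $(\psi_1,\epsilon\psi_2)$. This proves the first assertion in even degrees. The same calculation holds over $\mathbb Z[z^{\pm1}]$. It gives the odd degrees, where both maps are defined through the Shaneson splitting.

The Arf invariant identifies $NL_2$ with $t\mathbb F_2[t]/\{g^2-g\}$ [CK2, CD]. So $NL_2$ has a basis of rank two forms with $\mu(e)=1$ and $\mu(f)=t^j$, $j$ odd. Since $at^j=s_j$, the same change of basis identifies their images with the $Q_{0j}$. ∎

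### The whole group

Triangulate $B$. For a subcomplex $K$, let $(X_K,\partial X_K)$ be the part of $(X,\partial X)$ over $K$.

**Proposition 3.2.**

1. *$U_q=\bigoplus_{\ell\in\mathcal L/\Gamma}U_q(\ell)$, where $U_q(\ell)$ is the image of $L_q(\Gamma_\ell)$.*
2. *Each summand has a filtration $0=F_{-1}\subset F_0\subset\dots\subset F_d$ with $F_i/F_{i-1}\cong H_i(\Gamma_\ell/D_\ell;N_{q-i})$. For $0\le i\le d$, this quotient vanishes exactly when $N_{q-i}=0$.*
3. *If $\dim K\le1$, the image of $\mathbb S_q(X_K,\partial X_K)$ lies in $F_{\dim K}U_q$.*
4. *$\Gamma_\ell/D_\ell$ acts trivially on $N_{2m}$. The classes of the $Q_{xy}$, one for each $\Gamma$-orbit of odd pairs, form an $\mathbb F_2$-basis of $F_0U_{2m}$.*

*Proof.* We use the following fact. If $G\to\pi$ is a surjection onto a finitely generated free or free abelian group, then
$$H^G_*(E\pi)\cong L_*^{-\infty}(G). \tag{3.1}$$
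This is the Farrell–Jones conjecture with coefficients for $\pi$ [BL], combined with the Wang sequence [R1].

Let $\tilde K\subset V^+$ be the preimage of $K$, and put
$$\mathcal H_*(K)=H^\Gamma_*(\tilde K\times V^-\to\tilde K).$$
For a simplex $\sigma$, the components of $\tilde\sigma\times E$ and $\tilde\sigma\times\partial E$ are simply connected. So [CDK1, Theorem B.1 and Lemma 4.2] identify the spectra $\mathcal H(\sigma)$ and $\mathbb S(X_\sigma,\partial X_\sigma)$, naturally in $\sigma$. Taking homotopy colimits gives a natural map $\mathcal H_*(K)\to\mathbb S_*(X_K,\partial X_K)$.

This map is an isomorphism if $K$ is a graph or $K=B$. Indeed, the homology terms in the definition of $\mathbb S$ commute with the colimit, and the $L$-theory terms do so by (3.1). Filter $U_*=\mathcal H_*(B)$ by the skeleta of $B$. Then (3) holds.

By [CDK1, Lemma 4.5] and [BL], the map
$$\Big(\bigsqcup_{\ell\in\mathcal L}\ell\to\mathcal L\Big)\longrightarrow(V^-\to\mathrm{pt})$$
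is an isomorphism on $H_*^{\Gamma^-}$. All cells of $\tilde K$ have isotropy $\Gamma^-$, so induction over cells gives
$$\mathcal H_*(K)=\bigoplus_{\ell\in\mathcal L/\Gamma}H^{\Gamma_\ell}_*(\tilde K\times\ell\to\tilde K).$$
For $K=B$, the summand is $H_*^{\Gamma_\ell}(\underline E\Gamma_\ell\to\mathrm{pt})$, by (3.1). Assembly from finite subgroups is injective by [B] and [BL], so $L_*(\Gamma_\ell)$ surjects onto this summand. This proves (1).

The skeletal filtration gives a spectral sequence with $E^2_{i,q}=H_i(\Gamma_\ell/D_\ell;N_q)$. We may assume $d\ge1$. The group $\Gamma_\ell/\Lambda^+$ acts faithfully on $\ell\cap\Sigma$, so $D_\ell\times\Lambda^+$ has index at most two in $\Gamma_\ell$. Hence
$$\Gamma_\ell\cong(D_\ell\rtimes\langle\tau\rangle)\times\mathbb Z^{d-1},\qquad \tau^2\in D_\ell\times\Lambda^+,\quad \mathbb Z^{d-1}\subset\Lambda^+ .$$
The spectral sequence of the first factor has two columns, and $T^{d-1}$ splits stably into spheres. So the spectral sequence collapses.

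On $N_q$ we have $\tau^2=1$ and $(1-\tau)^3=4(1-\tau)=0$. Thus the kernel and cokernel of $1-\tau$ are nonzero when $N_q\ne0$. The Künneth formula gives (2).

Finally, $\Gamma_\ell$ preserves distances, so it fixes the basis in Lemma 3.1. This gives (4). ∎

By (1), $L_{n+1}(\Gamma)\to U_{n+1}$ is onto. Hence **$s$ is bijective, and every structure on $(X,\partial X)$ is equivalent to some $f_\theta$**. Write $[\theta]=s(f_\theta)$.

## 4. The exterior determines the model

Put $Z=T^d\times\mathbb{RP}^m$, with projection $\pi:Z\to T^d$. Call a homeomorphism of $Z$ *extendable* if it extends to a homeomorphism of the pair $(\mathrm{Cyl}(\pi),T^d)$. The extendable homeomorphisms form a group that is closed under pseudo-isotopy.

**Lemma 4.1.** *Every homeomorphism $h$ of $Z$ with $\pi h\simeq\pi$ is extendable.*

*Proof.* For $J\subset\{1,\dots,d\}$, let $D^J$ be a disc in the coordinate torus $T^J$. A homeomorphism of $D^J\times\mathbb{RP}^m$ rel boundary gives one of $Z$: extend it by the identity to $T^J\times\mathbb{RP}^m$, and multiply by the remaining circles. Call the result *elementary*. It is extendable by the Alexander trick on $D^J\times\mathrm{cone}(\mathbb{RP}^m)$.

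The same construction on structures gives the summands in the Shaneson splitting of the connective structure groups,
$$S_{q+d}(Z)=\bigoplus_JS_{q+|J|}(\mathbb{RP}^m).$$
We use that surgery and the $s$-cobordism theorem hold for $4$-manifolds with fundamental group $C_2$ [FQ].

*Step 1: reduction to $h\simeq\mathrm{id}$.* The map $h$ is homotopic to a fibrewise map, given by some $a:T^d\to\mathrm{hAut}(\mathbb{RP}^m)$. Every self-equivalence of $\mathbb{RP}^m$ is homotopic to a linear map. So we may assume that $a$ is trivial on the $0$-skeleton of the product cell structure.

Suppose $a$ is trivial on the $(j-1)$-skeleton. Each $J$ with $|J|=j$ then gives a self-equivalence $a_J$ of $D^J\times\mathbb{RP}^m$ rel boundary. Its structure invariant is the $J$-component of that of $h$, which is zero. So $a_J$ is homotopic to a homeomorphism. Composing $h$ with the inverses of these elementary homeomorphisms makes $a$ trivial on the $j$-skeleton. Now induct.

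*Step 2.* Suppose $h\simeq\mathrm{id}$. By the $s$-cobordism theorem, $\mathcal S_\partial(Z\times I)=S_{n+1}(Z)$ surjects onto the group of pseudo-isotopy classes of such homeomorphisms. The summands with $J\ne\emptyset$ give elementary homeomorphisms. So assume that $h$ comes from the remaining summand, $[T^d]\times S_{k+1}(\mathbb{RP}^m)$.

Transfer along the covering $2\times\mathrm{id}:Z\to Z$ is the identity on this summand. Let $\delta(z,p)=(2z,p)$ on $\mathbb R^d\times\mathbb{RP}^m$. It follows that there is a $\mathbb Z^d$-equivariant pseudo-isotopy $H$ from a lift $\tilde h$ to $\delta^{-1}\tilde h\delta$.

The pseudo-isotopies $\delta^{-i}H\delta^i$, $i\ge0$, stack to give a homeomorphism of $Z\times[0,\infty)$. The $i$-th one moves the $T^d$-coordinate by $O(2^{-i})$. So this homeomorphism extends by the identity of $T^d$ at infinity. ∎

**Proposition 4.2.** *Let $M$ be a model with exterior $Y$. If $\tilde Y$ is $\Gamma$-homeomorphic to $\tilde Y_\theta$, then $M\cong M_\theta$. In particular, $M_\theta$ depends only on $[\theta]\in U_{n+1}$.*

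*Proof.* Identify a component of $\partial Y$ with $Z$ using the given homeomorphism. Identify the corresponding fixed torus with $T^d=V^+/\Lambda^+$, compatibly with fundamental groups. Then $q,\pi:Z\to T^d$ agree on $\pi_1$, so they are homotopic.

Hughes, Taylor and Williams [HTW] proved that homotopic approximate fibrations from a closed manifold of dimension at least $5$ to a closed nonpositively curved manifold are controlled homeomorphic. This gives a homeomorphism $\mathrm{Cyl}(q)\to\mathrm{Cyl}(\pi)$ that is the identity on $T^d$. Its restriction $h$ to $Z$ satisfies $\pi h\simeq q\simeq\pi$. By Lemma 4.1 we may arrange that $h=\mathrm{id}$.

We obtain a homeomorphism $M/\Gamma\to M_\theta/\Gamma$ preserving singular sets. It lifts equivariantly to the free parts, and the lift extends over the fixed sets by local linearity. ∎

## 5. Maps between exteriors

For finite $S\subset\Sigma$, put
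$$P_S=\big(V^-\setminus(\Sigma\setminus S)\big)\times\prod_{x\in S}(V^-\setminus x).$$
Regard its points as tuples $(z,(z_x)_{x\in\Sigma})$ with $z_x\ne x$ for all $x$, and $z_x=z$ for $x\notin S$. The colimit $P$ of the $P_S$ is a $\Gamma$-space containing $E\subset P_\emptyset$.

Any compact subset of the first factor of $P_S$ becomes null-homotopic when $S$ is enlarged. Hence $\pi_*P=\bigoplus_x\pi_*(V^-\setminus x)$, and $E\to P$ induces the standard map $\pi_*(\bigvee_xS^m)\to\bigoplus_x\pi_*(S^m)$. The Hilton–Milnor theorem gives:

**(5.1)** *The pair $(P,E)$ is $(2m-1)$-connected. The kernel of $\pi_{2m-1}E\to\pi_{2m-1}P$ is generated by the Whitehead products $[\alpha_x,\alpha_y]$, $x\ne y$.*

**Lemma 5.1.** *Let $Y$ be the exterior of a model $M$, and let $j\ge0$ with $n+j\le2m$. Every $\Gamma$-map $(\tilde Y,\partial\tilde Y)\times\partial D^j\to(E,\partial E)$ extends to a $\Gamma$-map*
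$$(\tilde Y,\partial\tilde Y)\times D^j\to(P,\partial E).$$
*For $j=0$, the map can be chosen to restrict to homotopy equivalences $\partial_x\tilde Y\to S_x$.*

*Proof.* By equivariance, the given map sends $\partial_x\tilde Y\times\partial D^j$ to $S_x$. Extend it conically over the $\nu_x\times\partial D^j$. By convexity, it extends further to a $\Gamma$-map $u:M\times D^j\to V^-$. The induced map on $(M/\Lambda^+)\times D^j$ is proper.

*One fixed set at a time.* The manifold $R=(M\setminus\mathring\nu_x)/\Gamma_x$ has compact boundary. The inclusion $\partial R\to R$ is a homotopy equivalence, since it is an isomorphism on $\pi_1$ and $H_*(M,M_x)=0$. By Poincaré duality, $H^*_c(R\times(D^j,\partial D^j))=0$ with all local coefficients.

The map $u$ avoids $x$ over $R\times\partial D^j$ and outside a compact subset of $R\times D^j$. Obstruction theory with compact supports therefore gives a $\Gamma_x$-map
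$$u_x:(M\setminus\mathring\nu_x)\times D^j\to V^-\setminus x$$
that equals $u$ over $\partial D^j$ and outside a $\Gamma_x$-cocompact set. Choose $u_x$ for one $x$ in each of the finitely many orbits, and translate. Locally, only finitely many $u_x$ differ from $u$. So $(u,(u_x))$ is a $\Gamma$-map $\tilde Y\times D^j\to P$.

*The boundary.* Fix $y\in\Sigma$, and write $P=P'\times(V^-\setminus y)$, where $P'$ omits the coordinate $z_y$. The component $u'=(u,(u_x)_{x\ne y})$ is defined on all of $\nu_y\times D^j$. It sends $\nu_y\times\partial D^j$ into the diagonal copy of $B_y$ in $P'$.

The map $u'$ sends $M_y\times D^j$ into the fixed set of $s_y$ in $P'$. That fixed set is a weak product of spaces $V^-\setminus x$, one for each pair $\{x,s_yx\}$, so it is $(m-1)$-connected. Also $(M_y/\Lambda^+)\times D^j$ has dimension $d+j\le m-1$. Hence this restriction of $u'$ is equivariantly homotopic to the constant map $y$, rel $\partial D^j$.

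The space $\nu_y\times D^j$ deformation retracts equivariantly to $M_y\times D^j\cup\nu_y\times\partial D^j$. So $u'$ deforms into $B_y$, rel $\partial D^j$. Finally, $B_y\times(V^-\setminus y)$ deformation retracts equivariantly to the diagonal $S_y$. Homotopy extension gives the required map of pairs.

*The degree.* Let $j=0$, and choose a $\Gamma$-map $u^+:M\to V^+$. Then $(u^+,u)$ covers a homotopy equivalence of tori. So it induces a proper map $M/\Lambda^+\to T^d\times V^-$ of degree $\pm1$.

In $(M\setminus\mathring\nu_y)/\Lambda^+$, the boundary is homologous to the preimage of $T^d\times(\text{a large sphere})$, where $u_y=u$. Hence the map $\partial_y\tilde Y/\Lambda^+\to T^d\times S_y$ has degree $\pm1$. It is an isomorphism on $\pi_1$, so it is onto on the homology of universal covers. Both covers are homotopy $m$-spheres, which proves the last assertion. ∎

**Corollary 5.2.** *The space $\mathcal E$ of $\Gamma^-$-maps $(E,\partial E)\to(E,\partial E)$ is $(k-4)$-connected.*

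*Proof.* The proof of Lemma 5.1 applies to the $\Gamma^-$-manifold $V^-$, whose exterior is $E/\Gamma^-$. If $j\le k-3$, then $k+j\le2m-1$, and (5.1) lets us compress the extension into $E$. ∎

**Proposition 5.3.** *For every model there is a $\Gamma$-homotopy equivalence $(\tilde Y,\partial\tilde Y)\to(\tilde X,\partial\tilde X)$.*

*Proof.* It suffices to find a $\Gamma$-map $(\tilde Y,\partial\tilde Y)\to(E,\partial E)$ that is a homotopy equivalence on the boundary. Its product with $u^+$ is then an equivalence, by (2.2). If $n<2m$, such a map exists by Lemma 5.1 and (5.1).

Let $n=2m$. The same results give such a map $g$ over the complement of a ball in $Y$. The top obstruction is a class
$$o(g)\in H^n(Y,\partial Y;\pi_{n-1}E)\cong H_0(\Gamma;\pi_{n-1}E\otimes\mathbb Z^w).$$
It is a combination of the images $c_{xy}$ of the products $[\alpha_x,\alpha_y]$. Up to sign, $c_{xy}$ depends only on the orbit of $\{x,y\}$.

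For $\beta\in\pi_mE$, applying $s_x$ shows that the class of $[\beta,s_x\beta]$ equals $\epsilon(-1)^m=-1$ times itself. So $2c_{y,s_xy}=0$.

*Claim: $g$ can be changed rel $\partial Y$ so as to add $\pm c_{xy}+c_{y,s_xy}$ to $o(g)$, with either sign.*

Thicken the immersed meridian $\alpha_x$ to an immersion $S^m\times D^m\to Y$ that misses the ball. Its image is a self-plumbing: for two small discs $\Delta_\pm\subset S^m$, the sets $\Delta_\pm\times D^m$ are identified by exchanging factors. After a homotopy, the lift of $g$ to $S^m\times D^m$ has the form $(z,v)\mapsto\alpha(z)$. Here $\alpha$ represents $\pm\alpha_x$ and is constant on $\Delta_+$ and on $\Delta_-$.

Take a third disc $\Delta_0$, and let $\beta=\pm\alpha_y$. Over the contractible set $S^m\setminus\mathring\Delta_0$, choose a continuous family of maps
$$\beta_z:(D^m,\partial D^m)\to(E,\alpha(z))$$
representing $\beta$, constant in $z$ on each of $\Delta_\pm$. Redefine $g(z,v)=\beta_z(v)$ for $z$ outside the three discs.

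This leaves two new holes. On the boundary of $\Delta_0\times D^m$, the new map is the Whitehead product $\pm[\alpha_x,\beta]$. On the boundary of the plumbing square it is $\pm[\beta,s_x\beta]$, because the two sheets differ by $s_x$. The obstruction is the sum over the holes, which proves the claim.

These moves add any multiple of $2c_{xy}$. Using the midpoint, they also replace a pair at even distance by a pair at half that distance. We may therefore assume that, on the boundary of a lift of the ball, $g$ represents
$$\sum_{i=1}^r[\alpha_{x_i},\alpha_{y_i}],$$
where the $\{x_i,y_i\}$ are odd pairs in distinct orbits. We show that $r=0$.

The map $(u^+,g)$ extends to a map
$$G:Y\#r(S^m\times S^m)\to X$$
that sends the standard spheres $a_i,b_i$ to $\pm\alpha_{x_i},\pm\alpha_{y_i}$. It has degree one for a suitable orientation, and it is a homotopy equivalence on the boundary. By (2.2), it is $m$-connected, with kernel free on the classes $a_i\pm\alpha_{x_i}$ and $b_i\pm\alpha_{y_i}$.

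Thus $X$ is obtained, up to homotopy, by attaching $(m+1)$-cells to the source along these classes. They have framed representatives by (2.3). The framings extend the stable normal bundle over the cells, so $G$ is a normal map. Again by (2.3), its surgery obstruction is $\sum_i[Q_{x_iy_i}]$.

The source and target of $G$ are manifolds. So its obstruction in $L_n(X,\partial X)$ lies in the image of assembly, and it vanishes in $U_n$. Proposition 3.2(4) now gives $r=0$. ∎

## 6. Cancelling UNil against the fixed set

Put $p=d-k+3$. Then $p=0$ if $n=2m-1$, and $p=1$ if $n=2m$. In all other cases $p<0$ and $F_p=0$.

**Proposition 6.1.** *If $[\kappa]\in F_pU_{n+1}$, then $M_{\theta+\kappa}\cong M_\theta$ for all $\theta$.*

*Proof.* The elements $\kappa$ for which the conclusion holds form a subgroup. By Proposition 4.2, it contains the kernel of $L_{n+1}(\Gamma)\to U_{n+1}$. So it suffices to treat elements whose images generate $F_p$. Put $Y=Y_\theta$. For these elements we show that $Y_{\theta+\kappa}$ is $h$-cobordant to $Y$ rel boundary, compatibly with $\Gamma$.

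**The case $n=2m-1$.** By Proposition 3.2(4), we may take $\kappa=[Q_{xy}]$. Wall's cobordism $W$ from $Y$ to $Y_{\theta+\kappa}$ has two $m$-handles. They give framed immersed spheres $e,f$ with form $Q_{xy}$.

By (2.3), the classes $e+\alpha_x$ and $f+\alpha_y$ have $\mu=0$ and intersection number $1$. The Whitney trick realizes them by a decomposition $W=W'\#(S^m\times S^m)$. They still form a basis of $H_*(\tilde W,\tilde Y)$, so $H_*(\tilde W',\tilde Y)=0$. Thus $W'$ is the required $h$-cobordism.

**The case $n=2m$.** Let $Y^{(r)}=Y\#r(S^m\times S^m)$, and let $H$ be the hyperbolic form spanned by the standard framed spheres. Call a basis $(a_i,b_i)$ of $H$ *weakly hyperbolic* if $\lambda$ is standard on it and each $\mu(a_i),\mu(b_i)$ is a sum of involutions $s_x$. A *weak Lagrangian* is a submodule spanned by one vector from each pair of such a basis. Two weak Lagrangians are *adjacent* if they arise from the same basis.

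Given a weakly hyperbolic basis, add meridians to its members to make $\mu$ vanish. By (2.3), this does not change $\lambda$. The Whitney trick then gives a decomposition $Y^{(r)}=Y'\#r(S^m\times S^m)$. Surgery on either sphere of each pair yields $Y'$.

Now take any other family of disjoint framed embedded spheres whose images in $H=H_m(\tilde Y^{(r)})/H_m(\tilde Y)$ form a basis of the span of the $a_i$. Its intersection matrix with the modified $b_i$ is invertible. So the traces of the surgeries on the two families combine to an $h$-cobordism.

Consequently, surgery on a weak Lagrangian gives a manifold that is well defined up to $h$-cobordism, and adjacent weak Lagrangians give the same manifold. Wall realization of a formation $(H;G_0,G_1)$, with $G_0$ standard, is surgery on $G_1$. Surgery on $G_0$ gives $Y$. It therefore suffices to join $G_0$ to $G_1$ by a chain of adjacent weak Lagrangians.

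*Generators of $F_0$.* By Lemma 3.1, these are the images under $\Theta$ of classes in $L_3(\mathbb Z[t])$. Such a class is a formation $(H_0;G_0,\phi G_0)$ with $\phi\in Sp_{2r}(\mathbb Z[t])$, and we may take $r\ge2$.

By Grunewald, Mennicke and Vaserstein [GMV], $Sp_{2r}(\mathbb Z[t])$ is generated by elementary symplectic matrices for $r\ge2$. So $\phi=\phi_1\cdots\phi_N$, where each $\phi_i$ preserves $G_0$ or its standard complement. Apply the partial products $\phi_1\cdots\phi_i$ to the standard basis. Consecutive bases in this sequence share a Lagrangian.

Under $\Theta$, every symplectic basis becomes weakly hyperbolic once its second vectors are multiplied by $\epsilon a$. Indeed, the values of $\mu$ on it lie in $\mathbb Z[t]a$, which is spanned by involutions. This gives the chain.

*Generators of $F_1/F_0$.* By Proposition 3.2,
$$F_1/F_0=\bigoplus_\ell(\Gamma_\ell/D_\ell)\otimes N_{2m}.$$
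It is generated by the elements $\gamma\otimes[Q]$, where $Q=Q_{xy}$ for an odd pair in $\ell$ and $\gamma\in\Gamma_\ell\setminus D_\ell$. After multiplying $\gamma$ by an element of $D_\ell$, we may assume that it preserves $\{x,y\}$. Define an isometry $\phi$ of $Q$ over $\mathbb Z[D_\ell\rtimes\langle\gamma\rangle]$ by
$$(\phi e,\phi f)=\begin{cases}(\gamma e,\ \gamma f)&\text{if }\gamma\text{ fixes }x\text{ and }y,\\(\gamma f,\ -\gamma e)&\text{if }\gamma\text{ exchanges them.}\end{cases}$$

The formation $(Q\oplus-Q;\Delta,\operatorname{graph}\phi)$, with $\Delta$ the diagonal, is the algebraic mapping torus. Its boundary in the Wang sequence [R1] is $\pm[Q]\in L_{2m}(D_\ell)$. By naturality of the spectral sequence, its class lies in $F_1$ and represents $\gamma\otimes[Q]$.

The submodule $\langle e\rangle\oplus\langle f\rangle$ is complementary to $\Delta$. Its evident basis, together with the dual basis of $\Delta$, is weakly hyperbolic. The same holds for $\langle e\rangle\oplus\langle\phi f\rangle$ and $\operatorname{graph}\phi$. Since $\langle\phi f\rangle$ is $\langle e\rangle$ or $\langle f\rangle$, the sequence
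$$\Delta,\qquad\langle e\rangle\oplus\langle f\rangle,\qquad\langle e\rangle\oplus\langle\phi f\rangle,\qquad\operatorname{graph}\phi$$
is a chain of adjacent weak Lagrangians. ∎

## 7. Proof of Theorem B

By Proposition 6.1, $\theta\mapsto M_\theta$ induces a map
$$U_{n+1}/F_p\longrightarrow\mathcal S(\Gamma). \tag{7.1}$$

*Surjectivity.* By Proposition 5.3, the exterior of any model $M$ is a structure on $(X,\partial X)$. By Section 3, this structure is equivalent to some $f_\theta$. By Proposition 4.2, $M\cong M_\theta$. In particular, $M$ is smoothable.

*Injectivity.* Suppose $M_\theta\cong M_{\theta'}$. By uniqueness of exteriors, there is a homeomorphism $g:Y_\theta\to Y_{\theta'}$ covered by a $\Gamma$-map. Then $f_{\theta'}g\simeq hf_\theta$ for a self-equivalence $h$ of $(X,\partial X)$ covered by a $\Gamma$-map
$$(h^+,h^-):V^+\times E\to V^+\times E.$$
A linear homotopy makes $h^+$ the projection. Then $h$ is a section of a bundle over $B$ with fibre $\mathcal E$.

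Let $B'$ be a regular neighbourhood of the $p$-skeleton of $B$, empty if $p<0$. Its closed complement has a spine of dimension at most $d-p-1=k-4$. By Corollary 5.2, we can deform $h$ to be the identity over this complement. It is a fibrewise equivalence of pairs, since $\mathcal E$ is connected.

So $h$ has degree $+1$, and $s(h)$ comes from $\mathbb S_{n+1}(X_{B'},\partial X_{B'})$. By Proposition 3.2(3), $s(h)\in F_p$. Composing Wall's normal cobordism with $h$ shows that $hf_\theta$ is the result of acting on $h$ by $\theta$. Therefore
$$[\theta']=s(hf_\theta)=s(h)+[\theta]\equiv[\theta]\pmod{F_p}.$$

Thus (7.1) is bijective. Put $G_\ell=U_{n+1}(\ell)/F_p$. By Proposition 3.2, its filtration quotients are $H_{d-j}(\Gamma_\ell/D_\ell;N_{k+1+j})$ for $d-j>p$, that is, for $j\le k-4$. By Lemma 3.1, $N_{k+1+j}\cong\mathrm{UNil}_{j+1-k}$. If $A$ is diagonal, then $\Gamma_\ell=D_\ell\times\mathbb Z^d$, and the Shaneson splitting splits the filtration. ∎

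**Corollary 7.1.** *For $n\ge\max(6,2d+2)$, the set $\mathcal T_0(A)$ has one element in the following cases, and is infinite otherwise:*

* *$k\in\{4,5\}$;*
* *$k\equiv0\pmod4$ and $d=0$;*
* *$k\equiv1\pmod4$ and $d\le1$.*

*Proof.* The least $j\ge0$ with $\mathrm{UNil}_{j+1-k}\ne0$ is $1,2,0,0$ for $k\equiv0,1,2,3$ respectively. By Proposition 3.2(2), all $G_\ell$ vanish in the listed cases, and all are nonzero otherwise.

By Bieberbach's theorem, an automorphism $\varphi$ of $\Gamma$ is induced by an affine map, and hence by a diffeomorphism of $X$. So it sends $M_\theta$ to $M_{\pm\varphi_*\theta}$, and it permutes the summands $G_\ell$. The number of nonzero coordinates is therefore constant on orbits. The set $\mathcal L/\Gamma$ is infinite, because $\Gamma$ preserves the directions of lines. If the $G_\ell$ are nonzero, this number is unbounded. Apply Lemma 2.1. ∎

## 8. The remaining cases

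From now on we assume only that $n\ge5$.

**Proposition 8.1.** *If $(n,d)=(5,1)$, then $\mathcal T_0(A)$ has one element.*

*Proof.* Let $M$ be a model, and put $N=M/\Lambda$. Then $M\times\mathbb R$ is a model for $\Gamma\times\mathbb Z$, with parameters $(6,2)$. By Theorem B it is the linear model. So $N\times\mathbb R$ is equivariantly homeomorphic to the linear $T^5\times\mathbb R$.

The region between $N\times\{0\}$ and a distant copy of $T^5$ is an equivariantly invertible cobordism. It is therefore a locally linear isovariant $h$-cobordism of dimension $6$. Its fixed set is a union of annuli, hence a product.

By the topological isovariant $s$-cobordism theorem ([Q2, Theorem 1.8], [St]), this product structure extends provided that $\mathrm{Wh}(\Gamma)$, $\tilde K_0(\mathbb ZC_2)$ and $K_{<0}(\mathbb ZC_2)$ vanish. They vanish by (2.1). ∎

**Proposition 8.2.** *If $k\ge3$ and $d\ge k-1$, then $\mathcal T_0(A)$ is infinite.*

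*Proof.* For a model $M$, the manifold $M'=M/\Lambda^+$ is orientable. Each torus $T_x=M_x/\Lambda^+$ includes into it by a homotopy equivalence. Orient the $T_x$ to be homologous.

For distinct $x,x',y,y'\in\Sigma$, there is a unique class in $H_{d+1}(M',T_x\cup T_{x'})$ with boundary $[T_x]-[T_{x'}]$. Its intersection with $[T_y]-[T_{y'}]$ is a *linking class* in $H_{d+1-k}(M')$. The set of integers dividing all linking classes is a conjugacy invariant. For the linear model, all linking classes vanish. For each $r\ge1$, we construct a model in which their greatest common divisor is $4r$ or $8r$.

*The case $d=k-1$.* Here $\dim X=2m+1$. Fix $x\ne y$, and represent $\alpha_x$ and $\alpha_y$ by disjoint framed embedded spheres in $X$. Take connected sums of $2r$ parallel copies of the first and of two parallel copies of the second. This gives framed spheres $e,f$ in the classes $2r\alpha_x$ and $2\alpha_y$.

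Compute their $\mathbb Z\Gamma$-valued linking numbers in $V$. The self-linking numbers are even multiples of $\epsilon$-hermitian elements, so they have the form $c+\epsilon\bar c$. As in the proof of [W, Theorem 5.8], regular homotopies in $X$ change the mutual linking number arbitrarily, and change each self-linking number by any $c+\epsilon\bar c$. We may thus make the linking matrix
$$\begin{pmatrix}0&1\\\epsilon&0\end{pmatrix}.$$
Since it is invertible and $m\ge2$, equivariant surgery on $V$ along $e$ and $f$ gives a contractible manifold $M$. The fixed sets are untouched, so $M$ is a model.

In $V/\Lambda^+$, the surgery spheres form algebraically unlinked hyperbolic pairs $(\gamma e,\gamma f)$, indexed by $\gamma\in\Gamma/\Lambda^+$. The surgery changes the linking number of null-homologous cycles $C,C'$ by $\sum_\gamma\delta_\gamma(C,C')$, where
$$\delta_1(C,C')=\pm\big(\mathrm{lk}(C,e)\,\mathrm{lk}(C',f)+\epsilon\,\mathrm{lk}(C,f)\,\mathrm{lk}(C',e)\big)$$
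and $\delta_\gamma(\gamma C,\gamma C')=w(\gamma)\delta_1(C,C')$.

On combinations of the $T_z$, the form $\delta_1$ is given by the matrix with entry $c=\pm4r$ at $(x,y)$, entry $\epsilon c$ at $(y,x)$, and zeros elsewhere. So all linking numbers in $M'$ are divisible by $4r$.

At most one nontrivial $\gamma\in\Gamma/\Lambda^+$ preserves $\{x,y\}$. It exchanges the two points and has $w(\gamma)=\epsilon$, so it contributes $\epsilon\cdot\epsilon c=c$ at $(x,y)$. Choose $x',y'$ so that $|x-y'|$, $|x'-y|$ and $|x'-y'|$ all exceed the Euclidean length $|x-y|$. The resulting linking number is $c$ or $2c$, as required.

*The case $d>k-1$.* Write $\Lambda^+=K\oplus K'$ with $K'$ of rank $k-1$. The group $\bar\Gamma=\Gamma/K$ has the same form as $\Gamma$, with $\bar d=k-1$ and $\bar\Sigma\supset\Sigma$. Construct a $\bar\Gamma$-model $\bar M$ as above, choosing $x,x',y,y'\in\Sigma$.

Put $M=\bar M\times(K\otimes\mathbb R)$, where $\Gamma$ acts on $K\otimes\mathbb R=V^+/(K'\otimes\mathbb R)$ by translations. This is a $\Gamma$-model. The manifold $M'$ and its tori $T_z$ are the products of those for $\bar M$ with $T^{d+1-k}$. So its linking classes are the previous numbers times $[T^{d+1-k}]$. ∎

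The next two propositions use classical arguments.

**Proposition 8.3.** *$\mathcal T_0(A)$ has one element if $k=1$, and is infinite if $k=2$.*

*Proof.* Let $k=1$. A model $M$ has the $\Gamma$-homotopy type of a $\Gamma$-CW complex, so it is $\Gamma$-homotopy equivalent to $V=\underline E\Gamma$. Hence $M/\Gamma$ and $V/\Gamma$ are homotopy equivalent as manifolds with boundary. The latter is an interval bundle over $T^{n-1}$.

Apply topological rigidity for aspherical manifolds with free abelian fundamental group [W, FQ], first to the boundary and then rel boundary. This gives a homeomorphism $M/\Gamma\to V/\Gamma$. It is an isomorphism of orbifolds with mirror boundary, so it lifts to a homeomorphism $M\to V$ that is equivariant up to an automorphism of $\Gamma$.

Let $k=2$. We use a counterexample to the higher-dimensional Smith conjecture, as in [G]. By [Z], the $3$-twist-spun trefoil in $S^4$ has group $\Pi=Q_8\rtimes_\tau\mathbb Z$, where $\tau^3=1$ and the meridian generates $\mathbb Z$. The double cover of the complement has group $Q_8\rtimes_{\tau^{-1}}\mathbb Z\cong\Pi$, again normally generated by the meridian. So the double branched cover is simply connected, with Euler characteristic $2$. It is homeomorphic to $S^4$.

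Spinning gives a locally linear involution of $S^n$ fixing a knotted $S^{n-2}$ with group $\Pi$. Take the equivariant connected sum of $r$ copies with the linear torus, whose fixed set we call $F$. The fixed components remain tori. The complement of the fixed set has fundamental group
$$\pi_1(T^n\setminus F)*_{\mathbb Z}\Pi*_{\mathbb Z}\cdots*_{\mathbb Z}\Pi .$$
The manifold $T^n\setminus F$ is covered by $V^+\times(\mathbb R^2\setminus\Sigma)$. So its fundamental group is torsion-free, and its meridians have infinite order. The amalgam therefore has exactly $r$ conjugacy classes of subgroups isomorphic to $Q_8$. ∎

**Proposition 8.4.** *If $d\ge3$, then $\mathcal T(A)$ is infinite.*

*Proof.* Let $C$ be a compact contractible $(d+1)$-manifold with $G=\pi_1\partial C\ne1$, as constructed by Mazur and Newman. Then $\partial(C\times D^k)\cong S^n$ carries a locally linear involution fixing $\partial C$. The equivariant connected sum of $r$ copies with the linear torus has a fixed component with fundamental group $\mathbb Z^d*G^{*r}$. These groups are distinct by Grushko's theorem. ∎

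**Proof of Theorem A.** We first prove (2). The cases $k\le2$ are Proposition 8.3. The cases $k\ge3$, $d\ge k-1$ are Proposition 8.2.

There remain the cases $d\le k-2$. If $n=5$, then $d=0$ or $d=1$, and there is one class by [CDK1] and Proposition 8.1. If $n\ge6$, apply Corollary 7.1. Its cases $k\in\{4,5\}$ are
$$(n,d)=(6,2),\ (6,1),\ (7,2),\ (8,3).$$
Its other cases are $d=0$ with $n\equiv0,1\pmod4$, and $d=1$ with $n\equiv2\pmod4$. This proves (2).

Part (1) follows from (2) and Lemma 2.1 when $d\le2$, and from Proposition 8.4 when $d\ge3$. ∎
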